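\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\prefix}{\sqsubseteq}
\newcommand{\restr}{\upharpoonright}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Km}{\mathit{Km}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Der}{\mathrm{prBPP}=\mathrm{prP}}
\newcommand{\Heur}{\mathrm{DistNP}\subseteq\mathrm{AvgP}}
\newcommand{\Hyp}{(\mathsf{H})}
\newcommand{\Hypc}{(\mathsf{H}^{\mathrm{c}})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cdimp}{\mathrm{cdim}_{\mathrm{P}}}
\newcommand{\cDimp}{\mathrm{cDim}_{\mathrm{P}}}
\newcommand{\Kpoly}{\mathcal{K}_{\poly}}
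\newcommand{\Kstrpoly}{\mathcal{K}^{\mathrm{str}}_{\poly}}

\title{Universal Prediction and Polynomial-Time Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines exactly when polynomial-time betting is as powerful as polynomial-time description. We show that every polynomial-time samplable distribution is dominated by a polynomial-time computable one if and only if time-bounded Kolmogorov complexity can be approximated in polynomial time ($\mathrm{GapMINKT}\in\PP$) and $\Der$. In that case the domination holds with factor $1-\epsilon$ on every string, and a polynomial-time next-bit predictor has total log loss at most $K_t(x)+O(\log t)$ on every string $x$. In particular, all of this holds if $\NP$ is easy on average. The earlier chain rules for $K_t$ lose $O(\log t)$ bits for each block of the string, and we lose this amount only once.

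We then turn to infinite sequences. We show that the polynomial-time analogues of the Solomonoff--Levin theorem and of the Levin--Schnorr theorem are equivalent to each other, and to the same criterion for conditional Kolmogorov complexity. This answers, for monotone complexity, a question of Nandakumar, Pulari, Akhil S and Sarma on the robustness of polynomial-time randomness. We also characterize $\Heur$ in terms of betting on $\NP$ languages. Our main tool is a hybrid argument that starts a new block only when the predictor has already won enough to pay for it. A branching process lets the predictor do this in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}

\textbf{Universal prediction} rests on a theorem of Solomonoff and Levin \cite{Sol78,ZL70}: a single predictor gives every string at least a constant fraction of the probability that any given computable source gives it. Its companion is the Levin--Schnorr theorem \cite{Lev73,Sch73}, by which a sequence defeats all effective betting strategies exactly when its prefixes are incompressible. Both theorems turn short descriptions into successful bets. Under polynomial time bounds there are two obstacles to this. A short description may be hard to find, and a gambler has to bet on each bit before seeing the rest of the string.

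The question has come up in several areas. Levin's theory of average-case complexity \cite{Lev86} is built on polynomial-time computable distributions. Ben-David, Chor, Goldreich and Luby \cite{BCGL92} introduced samplable distributions, and showed that if one-way functions exist, then some samplable distribution is not dominated by any computable one. Hitchcock and Vinodchandran \cite{HV06} asked whether polynomial-time dimension, which is defined by betting, equals the polynomial-time Kolmogorov complexity rate. Nandakumar, Pulari, Akhil S and Sarma \cite{NPAS24} showed that it does not, again if one-way functions exist.

The last paper poses two problems. The first is whether assumptions weaker than one-way functions, such as $\mathrm{DistNP}\not\subseteq\mathrm{AvgP}$, can be characterized by separations of this kind. The second is whether polynomial-time \emph{randomness} defined by betting agrees with randomness defined by incompressibility. The second problem demands much more precision than dimension does. Dimension ignores $o(n)$ bits of an $n$-bit prefix, while randomness ignores only $O(1)$ bits.

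In this paper we convert descriptions into bets at this precision, under conditions that are necessary as well as sufficient.

\subsection{Technical Background}

\subsubsection*{Predictors}

Let $\Sigma=\{0,1\}$. A \textbf{predictor} of length $n$ is a circuit that maps each $w\in\Sigma^{<n}$ to rational probabilities $P(0\mid w)$ and $P(1\mid w)$ with sum $1$. We write $P(w)$ for the product of these probabilities along $w$. The \emph{log loss} of $P$ on $x$ is $\log(1/P(x))$, and $2^{|w|}P(w)$ is the capital of the corresponding martingale.

An \emph{ensemble} is a sequence of distributions $q_n$ on $\Sigma^n$. It is \textbf{computable} if a predictor for $q_n$ can be constructed from $1^n$ in polynomial time. Equivalently, its cumulative distribution function is exactly computable in polynomial time. It is \textbf{samplable} if a circuit that maps uniform bits to a sample of $q_n$ can be constructed from $1^n$ in polynomial time.

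\subsubsection*{Approximating time-bounded Kolmogorov complexity}

Let $K_t(x\mid y)$ be the length of a shortest program that prints $x$ within $t$ steps when given $y$. Let $K_t(x)=K_t(x\mid\lambda)$, where $\lambda$ is the empty string. The following problems go back to Ko \cite{Ko91}.

\begin{definition}
We write $\mathrm{GapMINcKT}\in\PP$ if there are a polynomial $p$ and a polynomial-time algorithm that, on input $(x,y,1^s,1^t)$ with $t\ge|x|+|y|+2$, accepts when $K_t(x\mid y)\le s$ and rejects when $K_{p(t)}(x\mid y)>s+\log p(t)$. We write $\mathrm{GapMINKT}\in\PP$ for the same statement with $y=\lambda$.
\end{definition}

Our criteria combine these statements with the derandomization of promise problems:
\begin{align*}
\Hyp:&\quad \mathrm{GapMINKT}\in\PP\ \text{ and }\ \Der,\\
\Hypc:&\quad \mathrm{GapMINcKT}\in\PP\ \text{ and }\ \Der.
\end{align*}
Both hold if $\PP=\NP$, and both fail if one-way functions exist \cite{HILL99}. The statement $\Hyp$ already follows from $\Heur$ \cite{BFP05,Hir18,Hir20}.

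\subsubsection*{Sources and randomness on infinite sequences}

For a probability measure $\mu$ on $\Sigma^\infty$, let $\mu(w)$ be the measure of the set of extensions of $w$. We call $\mu$ a \textbf{polynomial-time measure} if $\mu(w)$ is rational and exactly computable in polynomial time. A sequence is \textbf{polynomial-time random} if every exactly polynomial-time computable martingale is bounded on its prefixes.

An \textbf{online source} is the law of the output of a probabilistic machine that prints an infinite sequence, the $n$th bit within $\poly(n)$ steps. Online sources are samplable distributions on $\Sigma^\infty$ in the sense of \cite{NPAS24}, and the distributions built there from pseudorandom generators are of this kind.

As in Levin's form of the Levin--Schnorr theorem, we measure incompressibility by monotone complexity. A \emph{monotone machine} has a one-way input tape and a one-way output tape. Fix a universal one with polynomial overhead. For a polynomial $t$, let $\Km_t(x)$ be the least length of an input $\pi$ on which this machine prints $x$ without reading beyond $\pi$, and prints the $i$th bit within $t(i)$ steps for each $i\le|x|$. A sequence $X$ is \textbf{polynomial-time incompressible} if for every polynomial $t$,
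\[
\Km_t(X\restr n)\ge n-O(1).
\]

\subsection{Our Results}

\subsubsection{Universal prediction and samplable distributions}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\Hyp$ holds.
\item Given $1^n$ and $1^t$ with $t\ge n+2$, one can construct in polynomial time a predictor $P$ such that
\[
\log(1/P(x))\le K_t(x)+O(\log t)\qquad\text{for every }x\in\Sigma^n.
\]
\item For every samplable ensemble $(q_n)$ there is a computable ensemble $(\mu_n)$ such that $\mu_n(x)\ge q_n(x)/\poly(n)$ for all $n$ and $x$.
\item For every samplable ensemble $(q_n)$, given $1^n$ and $1^k$, one can construct in polynomial time a predictor $\mu$ such that
\[
\mu(x)\ge(1-1/k)\,q_n(x)\qquad\text{for every }x\in\Sigma^n.
\]
\end{enumerate}
\end{theorem}

These guarantees have no exceptional set of strings. On infinite sequences the predictor must also work without knowing the horizon, and the criterion becomes $\Hypc$.

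\subsubsection{Robustness of polynomial-time randomness}

\begin{theorem}\label{thm:infinite}
The following are equivalent.
\begin{enumerate}
\item $\Hypc$ holds.
\item For every online source $\nu$ and every $\epsilon>0$ there is a polynomial-time measure $\mu$ with $\mu(w)\ge(1-\epsilon)\nu(w)$ for all $w\in\Sigma^*$.
\item \textup{(Solomonoff--Levin)} For every online source $\nu$ there are a polynomial-time measure $\mu$ and a constant $c>0$ with $\mu(w)\ge c\,\nu(w)$ for all $w\in\Sigma^*$.
\item \textup{(Levin--Schnorr)} A sequence is polynomial-time random if and only if it is polynomial-time incompressible.
\end{enumerate}
\end{theorem}

In particular, polynomial-time randomness is robust if $\PP=\NP$, and it is not robust if one-way functions exist.

\subsubsection{Applications}

Under $\Hyp$, an efficient predictor matches Solomonoff's error bound up to one bit.

\begin{corollary}\label{cor:learning}
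Assume $\Hyp$. Let $q$ be an unknown distribution on $\Sigma^n$ that is sampled by an $s$-bit randomized program in $t$ steps.
\begin{enumerate}
\item A predictor constructed from $n,s,t$ alone in time $\poly(n,s,t)$ has expected Kullback--Leibler error at most $s+1$, summed over all $n$ positions.
\item From $m$ independent samples one can construct, in time $\poly(n,s,t,m)$, a predictor $\hat q$ with $\Ex\,\mathrm{KL}(q\,\|\,\hat q)\le(s+1)/(m+1)$.
\end{enumerate}
\end{corollary}

Replacing samplers by $\NP$ languages gives a characterization of errorless average-case easiness. It addresses the first problem of \cite{NPAS24}, with betting at finite lengths in place of dimension. Write $A_n=A\cap\Sigma^n$.

\begin{theorem}\label{thm:np}
$\Heur$ if and only if the following holds. For every $A\in\NP$, given $1^n$ and $1^k$, one can construct in polynomial time a predictor $\mu$ with $\mu(x)\ge(1-1/k)/|A_n|$ for every $x\in A_n$.
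\end{theorem}

Finally, $\Hyp$ alone gives a bound on infinite sequences, which is far finer than dimension requires. The dimensions are recalled in Section~\ref{sec:dimension}.

\begin{theorem}\label{thm:dimension}
Assume $\Hyp$. For every polynomial $t$ and every $\epsilon>0$ there is a polynomial-time measure $\mu$ such that
\[
\log(1/\mu(x))\le K_{t(n)}(x)+O(n^\epsilon)\qquad\text{for all }n\ge1\text{ and }x\in\Sigma^n.
\]
In particular, $\cdimp(\F)=\Kpoly(\F)$ and $\cDimp(\F)=\Kstrpoly(\F)$ for all $\F\subseteq\Sigma^\infty$. With $n^{o(1)}$ in place of $O(n^\epsilon)$, the displayed bound is false unconditionally.
\end{theorem}

\subsection{Techniques and Proof Outline}

\textbf{Proof of Theorem~\ref{thm:main}.} An algorithm for $\mathrm{GapMINKT}$ gives a test that accepts half of all strings and accepts no compressible string. Cut $x$ into blocks $u_1,\dots,u_r$. For each block, plant in a random string $Z$ as many hash bits of the block as the test fails to notice, say $k_j$ bits of $u_j$. Knowing $x$ saves $\sum_jk_j$ bits in describing $Z$, and the test still accepts some such $Z$. Hence $\sum_jk_j\le K_t(x)+O(r\log n+\log t)$. The numbers $2^{-k_j}$ also satisfy Kraft's inequality up to a polynomial factor, so they resemble probabilities of blocks.

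Neither short nor long blocks give a good predictor directly. With short blocks the loss $r\log n$ is too large. With long blocks we have a weight for each complete block, but no way to bet on it bit by bit, since that calls for sums over exponentially many continuations.

We let the predictor choose the cuts. For a prefix $u$ of the current block, compare the total weight of the extensions of $u$ with the weight of $u$. While this ratio is polynomially bounded, a branching process estimates the sums we need, and we can bet almost without loss. When the ratio is large, the predictor can afford to give $u$ much more probability than the weight of $u$. We cut there, and the surplus pays for the cut. Thus only the last block causes a loss. Importance sampling then improves the polynomial factor to $1-\epsilon$.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:infinite}.} We predict the output of the source jointly with its hidden random bits, in stages whose lengths grow polynomially. Each stage passes a sampler for the hidden bits to the next. This sampler depends on the observed prefix, which is why conditional complexity appears. For the converse we try to build a random but compressible sequence by finite extensions. A martingale that blocks the construction yields both parts of $\Hypc$.

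\subsection{Related Work}

The closest results are those of Hirahara and Nanashima \cite{HN25} and of Kabanets and Kolokolova \cite{KK25}. The former obtain universal inductive inference when time-bounded Kolmogorov complexity is easy to approximate. The task there, as formulated in the survey \cite{GNO26}, is to extrapolate a typical sequence at a random position with small statistical error. The latter characterize chain rules for $K_t$ by the easiness of gap problems together with circuit lower bounds for $\mathrm E$, and our criteria have the same shape. Those chain rules lose $O(\log t)$ per block, so they say nothing when the blocks are single bits. Planting hashes of successive blocks is the technique of this line of work, which builds on \cite{Hir20,Hir22,GK22}. Lemma~\ref{lem:plant} is a version of it. What we add is Lemma~\ref{lem:stop} and its use to pay for the cuts.

If infinitely-often one-way functions do not exist, prediction is possible on most outputs of a sampler \cite{IL90,HN23}. Mazor, Morgan and Pass \cite{MMP26} turn compression schemes into approximately as good next-bit predictors under that assumption. Pointwise domination also has to cover the remaining outputs. Yamakami \cite{Yam99} studies further separations of samplable from computable distributions.

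Estimating the size of a tree by random exploration is due to Knuth \cite{Knu75}, and refining polynomially accurate counts is due to Sinclair and Jerrum \cite{SJ89}. Our weights need not approximate the sums at every node. Predicting a sampler's output together with its seed follows Vadhan and Zheng \cite{VZ12}. The coding in Lemma~\ref{lem:extend} is the Ku\v{c}era--G\'acs method in the form of Merkle and Mihailovi\'c \cite{MM04}; see \cite{NAT26} for time-bounded versions.

\subsection{Open Problems}

We do not characterize $\PP\ne\NP$. By Theorem~\ref{thm:infinite}, robustness of polynomial-time randomness is equivalent to $\PP=\NP$ exactly if $\Hypc$ implies $\PP=\NP$. Does it? Also, which assumption characterizes domination of all the samplable distributions on $\Sigma^\infty$ defined in \cite{NPAS24}, whose samplers need not be online?

\section{Preliminaries}

\subsection{Notation}

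We write $u\prefix v$ if $u$ is a prefix of $v$, and $X\restr n$ for the first $n$ bits of $X$. Logarithms are to base $2$. Polynomials have nonnegative integer coefficients, and rationals are written as fractions in binary. A martingale is a function $d:\Sigma^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$.

The universal machine $\mathcal U$ defining $K_t$ reads the condition from a separate tape. It simulates any machine with a constant increase in program length and polynomial overhead in time. A program that runs for $t$ steps is taken to have length at most $t$. Complexities are infinite when no program qualifies.

\subsection{Derandomization}

If $\Der$, there is a deterministic \emph{mean estimator}. Given a circuit that maps uniform bits to a rational in $[0,C]$, it returns the mean within additive error $\eta$, in time polynomial in $C$, $1/\eta$ and the size of the circuit. Every estimate below is the output of this fixed algorithm on a canonically chosen circuit, so it is a well-defined function of its arguments.

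\begin{lemma}\label{lem:derand}
Suppose that for every polynomial $t$, some polynomial-time algorithm prints, on input $1^n$ for all large $n$, a string $x_n\in\Sigma^n$ with $K_{t(n)}(x_n)\ge n/2$. Then there are pseudorandom generators with logarithmic seed length against polynomial-size circuits, and $\Der$.
\end{lemma}

\begin{proof}
Let $n=2^\ell$. For a fixed polynomial $t$, the truth table of a circuit of size $2^{\ell/2}$ on $\ell$ inputs has $K_{t(n)}$-complexity $O(\sqrt n\log n)$. So the strings $x_{2^\ell}$ define a language in $\mathrm E$ that needs circuits of size $2^{\ell/2}$ for all large $\ell$. Impagliazzo and Wigderson \cite{IW97} derive the conclusion from such a language.
\end{proof}

\subsection{Dyadic predictors}

A predictor is \emph{dyadic} if its conditional probabilities are positive dyadic rationals. For a dyadic $P$ and any $w$, a circuit of polynomial size samples exactly from $P$ conditioned on the prefix $w$.

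\begin{lemma}\label{lem:round}
Let $0<\eta\le1/4$ be rational.
\begin{enumerate}
\item Any rational probabilities $p$ and $1-p$ can be replaced by positive dyadic probabilities of $O(\log(1/\eta))$ bits, each at least $1-\eta$ times the original.
\item Let $V:\Sigma^{\le n}\to(0,\infty)$. From a circuit computing $\tilde V$ with $(1-\eta)V\le\tilde V\le(1+\eta)V$, one can construct in polynomial time a dyadic predictor $Q$ with
\[
Q(b\mid w)\ge(1-3\eta)\frac{V(wb)}{V(w0)+V(w1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $a=\lceil\log(2/\eta)\rceil$ and replace $p$ by $2^{-a}(1+\lfloor(2^a-2)p\rfloor)$. For the second, apply this to $p=\tilde V(w0)/(\tilde V(w0)+\tilde V(w1))$ and use $(1-\eta)^2/(1+\eta)\ge1-3\eta$.
\end{proof}

\section{Predictors from dense sets}

This section contains the main construction. From any dense set it builds a predictor, such that any string with a large loss saves almost that many bits in describing some member of the set. Let $N=N(n)=n(n+1)(n+2)$.

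\begin{theorem}\label{thm:core}
Assume $\Der$. There is a polynomial-time function $\Dec$, with $\Dec(x,\pi)\in\Sigma^{N(|x|)}$, that has the following property. Given $n$, $\gamma>0$ and a circuit $R$ accepting at least a $\gamma$ fraction of $\Sigma^N$, one can construct in time $\poly(n,|R|,1/\gamma)$ a dyadic predictor $P$ of length $n$ such that, for every $x\in\Sigma^n$, some string $\pi$ satisfies
\[
R(\Dec(x,\pi))=1\qquad\text{and}\qquad|\pi|\le N-\log\frac1{P(x)}+\log\frac{n^4}{\gamma^2}+O(1).
\]
\end{theorem}

We assume $\Der$ throughout the section.

\subsection{Planting hash values}

Let $m=n+1$. View $Z\in\Sigma^N$ as a list of $n$ \emph{slots}, each a pair $(\Gamma,v)\in\mathbb F_2^{m\times m}\times\mathbb F_2^m$. A \emph{block} is a nonempty string $u$ of length at most $n$. Encode it as $e(u)=u10^{n-|u|}\in\mathbb F_2^m$. For $0\le k\le m$, a slot \emph{matches} $(u,k)$ if the first $k$ coordinates of $\Gamma e(u)+v$ are zero. For a uniform slot this has probability $2^{-k}$. For two different blocks these events are independent, since $u\mapsto\Gamma e(u)+v$ is a pairwise independent hash function.

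A \emph{history} is a list $\sigma=((u_1,k_1),\dots,(u_j,k_j))$ with $0\le j\le n$. For uniform $Z$, put
\[
\Phi(\sigma)=\Pr[R(Z)=1\mid\text{slot $i$ matches $(u_i,k_i)$ for all }i\le j].
\]
We can sample the conditional distribution by overwriting the first $k_i$ bits of the vector in slot $i$. Let $\delta$ be the power of two with $\gamma/(12n)<\delta\le\gamma/(6n)$, and let $B=\delta^{-2}$. Let $\tilde\Phi(\sigma)$ be the estimate of $\Phi(\sigma)$ within $\delta$.

For a history $\sigma$ of length $j<n$ and a block $u$, let $k_\sigma(u)$ be the largest $k\in\{1,\dots,m\}$ with
\[
\tilde\Phi(\sigma,(u,k))\ge\tilde\Phi(\sigma)-3\delta,
\]
or $0$ if there is none. This number is computable in polynomial time.

\begin{lemma}\label{lem:plant}
For every block $u$ we have $\Phi(\sigma,(u,k_\sigma(u)))\ge\Phi(\sigma)-5\delta$. Moreover $\sum_u2^{-k_\sigma(u)}\le B$, where $u$ ranges over all blocks.
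\end{lemma}

\begin{proof}
The first assertion follows from the definition and from $\Phi(\sigma,(u,0))=\Phi(\sigma)$.

There are fewer than $2^m$ blocks, so those with $k_\sigma(u)=m$ contribute at most $1$ to the sum. For every other block put $\kappa(u)=k_\sigma(u)+1$. Then $\Phi(\sigma,(u,\kappa(u)))<\Phi(\sigma)-\delta$. Let $\Lambda$ be the sum of $2^{-\kappa(u)}$ over these blocks.

Draw $Z$ conditioned on $\sigma$, and let $Y$ count these blocks $u$ for which slot $j+1$ matches $(u,\kappa(u))$. By pairwise independence, $\Var\,Y\le\Lambda$. Also
\[
\mathrm{Cov}(Y,R(Z))=\sum_u2^{-\kappa(u)}\bigl(\Phi(\sigma,(u,\kappa(u)))-\Phi(\sigma)\bigr)\le-\delta\Lambda.
\]
Since $\Var\,R(Z)\le1/4$, the Cauchy--Schwarz inequality gives $\delta\Lambda\le\sqrt\Lambda/2$. Thus $\Lambda\le B/4$, and the whole sum is at most $1+2\Lambda\le B$.
\end{proof}

\subsection{Betting on a single block}

The next lemma bets according to given weights on a tree. It assumes no relation between the weight of a node and the weights of its children.

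\begin{lemma}\label{lem:stop}
Let $W:\Sigma^{\le\ell}\to\{1,\frac12,\frac14,\dots\}$ be given by a circuit, where $\ell\ge1$, $W(\lambda)=1$ and $\sum_uW(u)\le2$. Let $M\ge8$ be an integer. In time polynomial in $\ell$, $M$ and the size of the circuit, one can construct a dyadic predictor $Q$ of length $\ell$ such that every $x\in\Sigma^\ell$ satisfies at least one of the following:
\begin{enumerate}
\item $Q(u)\ge M\,W(u)/4$ for some nonempty $u\prefix x$.
\item $Q(x)\ge W(x)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The branching process.} A particle at a node $u$ with $|u|<\ell$ has $\xi_b$ children at $ub$, for each $b\in\Sigma$. Put $r_b=W(ub)/W(u)$, which is a power of two. If $r_b\ge1$, then $\xi_b=r_b$. Otherwise $\xi_b$ is a Bernoulli variable with mean $r_b$. All choices are independent, and particles at depth $\ell$ have no children. In both cases $\Ex\xi_b=r_b$ and $\Var\,\xi_b\le1/4$.

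Start with one particle at $u$, and let $T_u$ be the total number of particles, including the first. Then
\[
\Ex T_u=\overline W(u)/W(u),\qquad\text{where }\overline W(u)=\sum_{v:\,u\prefix v}W(v).
\]
We can simulate the process exactly in polynomial time until the number of particles passes a given polynomial bound.

\medskip\noindent
\textbf{The stopping set.} Let $D=2M$ and $L=D^2$. Estimate $\Ex\min(T_u,L)$ within $1$, and let $S$ be the set of nodes where the estimate exceeds $M+1$. Membership in $S$ is decidable in polynomial time, and
\begin{align}
u\in S&\implies\overline W(u)>M\,W(u),\label{eq:inS}\\
u\notin S&\implies\Ex\min(T_u,L)\le M+2.\label{eq:outS}
\end{align}
Since $\overline W(\lambda)\le2$, we have $\lambda\notin S$.

In the \emph{pruned} process, particles at nodes of $S$ have no children. Let $T'_u$ be its total number of particles, coupled so that $T'_u\le T_u$, and let $a_u=\Ex T'_u$. We claim that for every $u$,
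\begin{equation}\label{eq:moments}
a_u\le D\qquad\text{and}\qquad\Var\,T'_u\le D^2a_u/2.
\end{equation}

We use induction from the leaves. If $u\in S$ or $|u|=\ell$, then $T'_u=1$. Otherwise $a_u=1+\sum_br_ba_{ub}$, and the variance formula for random sums gives
\[
\Var\,T'_u=\sum_b\bigl(r_b\Var\,T'_{ub}+a_{ub}^2\Var\,\xi_b\bigr)\le\frac{D^2}2\sum_br_ba_{ub}+\frac{D^2}2=\frac{D^2a_u}2.
\]
Suppose that $a_u>D$, and put $Y=DT'_u/a_u$. Then $Y\le T_u$, $\Ex Y=D$ and $\Ex Y^2\le D^2+D^3/2\le D^3$. Every $y\ge0$ satisfies $\min(y,L)\ge y-y^2/(4L)$. Hence
\[
\Ex\min(T_u,L)\ge D-\frac{D^3}{4L}=\frac{3M}2>M+2,
\]
which contradicts \eqref{eq:outS}. This proves \eqref{eq:moments}. In particular, $\Ex[(T'_u)^2]\le D^3$ for every $u$.

\medskip\noindent
\textbf{The predictor.} Define
\[
V(u)=\begin{cases}M\,W(u)&\text{if }u\in S,\\W(u)+V(u0)+V(u1)&\text{if }u\notin S,\end{cases}
\]
where the last two terms are omitted at depth $\ell$. By \eqref{eq:inS} and induction, $W\le V\le\overline W$. In particular $V(\lambda)\le2$.

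Give the pruned process a score of $M$ for each particle in $S$ and $1$ for each other particle. Started from $u$, its expected score is $V(u)/W(u)\ge1$. Let $\eta=1/(6\ell)$ and $L'=2MD^3/\eta$. Replace the score by $0$ whenever $T'_u>L'$. This changes the mean by at most $M\,\Ex[(T'_u)^2]/L'\le\eta/2$. The modified score lies in $[0,ML']$ and is samplable in polynomial time. Estimating its mean within $\eta/2$ gives $V(u)$ within a factor $1\pm\eta$.

Let $Q$ be the predictor given by Lemma~\ref{lem:round}. For $u\notin S$ with $|u|<\ell$, it satisfies
\[
Q(b\mid u)\ge\Bigl(1-\frac1{2\ell}\Bigr)\frac{V(ub)}{V(u)}.
\]
So if no proper prefix of $u$ lies in $S$, then $Q(u)\ge V(u)/(2V(\lambda))\ge V(u)/4$. If $x$ has a prefix in $S$, the shortest one satisfies the first alternative. If not, $x$ satisfies the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

\begin{proof}
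Let $h=2\lceil\log(n+2)\rceil$, so that a pair $(|u|,k)$ can be written in $h$ bits. Let $M=2^{h+2}B=O(n^4/\gamma^2)$.

The predictor $P$ reads its input from left to right and keeps a history $\sigma$, which is initially empty. When $\ell\ge1$ bits remain, it begins a block as follows.
\begin{enumerate}
\item Put $W_\sigma(\lambda)=1$, and $W_\sigma(u)=2^{-k_\sigma(u)}/B$ for $1\le|u|\le\ell$. By Lemma~\ref{lem:plant}, these weights sum to at most $2$.
\item Construct $Q_\sigma$ from $W_\sigma$ and $M$ by Lemma~\ref{lem:stop}.
\item Predict with $Q_\sigma$ until the input ends, or until the nonempty string $u$ read in this block satisfies
\[
Q_\sigma(u)\ge M\,W_\sigma(u)/4=2^{h-k_\sigma(u)}.
\]
\item Append $(u,k_\sigma(u))$ to $\sigma$.
\end{enumerate}
Blocks are nonempty, so $\sigma$ has fewer than $n$ entries whenever a block begins. The construction of $Q_\sigma$ uses the explicit list $\sigma$ and does not call the predictors of earlier blocks. Hence the running time does not compound from block to block, and $P$ is a dyadic predictor that can be constructed in polynomial time.

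Fix $x\in\Sigma^n$, and let $((u_1,k_1),\dots,(u_r,k_r))$ be the final history, so that $x=u_1\cdots u_r$. Each block $u_j$ with $j<r$ contributes a factor of at least $2^{h-k_j}$ to $P(x)$. By Lemma~\ref{lem:stop}, the last block contributes at least $2^{-k_r}/(4B)=2^{h-k_r}/M$. Therefore
\begin{equation}\label{eq:gain}
P(x)\ge2^{hr-\sum_jk_j}/M.
\end{equation}

By Lemma~\ref{lem:plant}, the final history has $\Phi\ge\gamma-5n\delta>0$. So $R$ accepts some $Z$ whose $j$th slot matches $(u_j,k_j)$ for each $j\le r$. Let $\pi$ list the pairs $(|u_j|,k_j)$, followed by all bits of $Z$ except the first $k_j$ bits of the vector in slot $j$, for $j\le r$.

The function $\Dec(x,\pi)$ reads pairs until the lengths add up to $n$, cuts $x$ accordingly, and recomputes the omitted bits from the matrices and the blocks. On malformed input it returns $0^N$. Thus $\Dec(x,\pi)=Z$, and by \eqref{eq:gain},
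\[
|\pi|=N+hr-\sum_jk_j\le N+\log P(x)+\log M.\qedhere
\]
\end{proof}

\section{Universal prediction and samplable distributions}

\subsection{Predictors from approximating Kolmogorov complexity}

\begin{definition}
A \emph{conditional certifier} is a polynomial-time algorithm $R(z,y,1^t)$ for which there are constants $c,\gamma>0$ such that, whenever $t\ge n+|y|+2$:
\begin{enumerate}
\item $R(\cdot,y,1^t)$ accepts at least a $\gamma$ fraction of $\Sigma^n$.
\item Every accepted $z\in\Sigma^n$ satisfies $K_t(z\mid y)\ge n-c\log t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:equiv}
The following are equivalent.
\begin{enumerate}
\item $\Hypc$ holds.
\item $\Der$ and a conditional certifier exists.
\item Given $(1^n,y,1^t)$ with $t\ge n+|y|+2$, one can construct in polynomial time a dyadic predictor $P$ with $\log(1/P(x))\le K_t(x\mid y)+O(\log t)$ for all $x\in\Sigma^n$.
\end{enumerate}
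The same holds for $\Hyp$, with $y=\lambda$ throughout.
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Put $s=n-2-\lceil\log p(t)\rceil$. Accept $z$ if $s<0$ or if the gap algorithm rejects $(z,y,1^s,1^t)$. Accepted strings have $K_t(z\mid y)>s$. At least half of all $z\in\Sigma^n$ have $K_{p(t)}(z\mid y)\ge n-1$, and these are accepted.

$(2)\Rightarrow(3)$. Let $t'$ be a sufficiently large polynomial in $t$, and apply Theorem~\ref{thm:core} to $R(\cdot,y,1^{t'})$ on $\Sigma^N$. For $x\in\Sigma^n$, take the string $\pi$ that it provides. A program for $x$ together with $\pi$ describes the accepted string $Z=\Dec(x,\pi)$. Hence
\[
N-c\log t'\le K_{t'}(Z\mid y)\le K_t(x\mid y)+N-\log(1/P(x))+O(\log t).
\]

$(3)\Rightarrow(1)$. Let $c$ be the constant in the $O(\log t)$ term. Accept $(x,y,1^s,1^t)$ exactly when $P(x)\ge2^{-s}t^{-c}$. Every $x$ with $K_t(x\mid y)\le s$ is accepted. Conversely, the arithmetic code of $x$ under $P$ has length $\log(1/P(x))+O(1)$, and can be decoded in time $\poly(t)$ from $n,t,y$. So every accepted $x$ has $K_{p(t)}(x\mid y)\le s+\log p(t)$ for a suitable polynomial $p$.

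For derandomization, take $y=\lambda$ and always follow the less likely bit under $P$. This gives a string $x$ with $P(x)\le2^{-n}$, and hence $K_t(x)\ge n-O(\log t)$. Apply Lemma~\ref{lem:derand}.
\end{proof}

\subsection{Removing the polynomial factor}

\begin{lemma}\label{lem:boost}
Assume $\Der$. Suppose we are given $\epsilon\in(0,1)$, an integer $C$, a dyadic predictor $P$ of length $n$, and a circuit computing $f:\Sigma^n\to\mathbb Q_{\ge0}$ with $\sum_zf(z)\le1$ and $f\le CP$. Then we can construct a dyadic predictor $\mu\ge(1-\epsilon)f$, in time polynomial in $C$, $1/\epsilon$ and the sizes of the circuits.
\end{lemma}

\begin{proof}
For $|w|\le n$, let $f(w)$ be the sum of $f$ over the extensions of $w$ in $\Sigma^n$. Put
\[
V(w)=(1-\epsilon/2)f(w)+(\epsilon/2)P(w).
\]
Then $V(w)=V(w0)+V(w1)$ and $V(\lambda)\le1$. The ratio $f(w)/P(w)$ is the mean of $f(z)/P(z)\in[0,C]$, for $z$ drawn from $P$ conditioned on $w\prefix z$. Estimate it within $\epsilon\eta/2$, where $\eta=\epsilon/(6n)$. Since $V(w)/P(w)\ge\epsilon/2$, this gives $V(w)$ within a factor $1\pm\eta$ for every $w$. The predictor of Lemma~\ref{lem:round} satisfies $\mu(z)\ge(1-3\eta)^nV(z)\ge(1-\epsilon)f(z)$.
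\end{proof}

\begin{lemma}\label{lem:sampler}
Assume $\Hypc$. Given a circuit $G:\Sigma^m\to\Sigma^n$ and $\epsilon\in(0,1)$, one can construct in time $\poly(|G|,1/\epsilon)$ a dyadic predictor $\mu$ with
\[
\mu(x)\ge(1-\epsilon)\Pr_r[G(r)=x]\qquad\text{for all }x\in\Sigma^n.
\]
Under $\Hyp$, the same holds for any family of circuits constructed in polynomial time from a fixed number of unary parameters, with time polynomial in the parameters and $1/\epsilon$.
\end{lemma}

\begin{proof}
On $\Sigma^{n+m}$, let $f(z)=2^{-m}$ if $z$ is a concatenation $G(r)\,r$, and let $f(z)=0$ otherwise. This function is easy to compute. For a polynomially large $t$, every $z$ in its support has $K_t(z\mid G)\le m+O(1)$. In the uniform case it has $K_t(z)\le m+O(\log t)$. So Lemma~\ref{lem:equiv} gives a dyadic $P$ with $f\le t^{O(1)}P$. Apply Lemma~\ref{lem:boost} and keep the first $n$ predictions. Summing over $r$ gives the claim.
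\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:learning}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:round}, any predictor can be made dyadic at the cost of one bit of loss. So $(1)\Leftrightarrow(2)$ is Lemma~\ref{lem:equiv}. Lemma~\ref{lem:sampler} gives $(1)\Rightarrow(4)$, and $(4)\Rightarrow(3)$ is immediate.

For $(3)\Rightarrow(2)$, consider the following sampler. On input $1^\ell$, it puts $t=\lfloor\sqrt\ell\rfloor$ and $n=\ell-t^2$. It chooses a length using $\lceil\log(t+1)\rceil$ random bits, and runs a uniformly random program of that length for $t$ steps. If the result is a string $x\in\Sigma^n$, it outputs $x0^{\ell-n}$. Otherwise it outputs $0^\ell$. For $t\ge n+2$ and $\ell=t^2+n$, we have
\[
q_\ell(x0^{\ell-n})\ge2^{-K_t(x)}/(2t+2).
\]
The first $n$ predictions of a dominating $\mu_\ell$ therefore satisfy (2).
\end{proof}

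\begin{proof}[Proof of Corollary~\ref{cor:learning}]
Apply Lemma~\ref{lem:sampler}, with $\epsilon=1/2$, to the sampler that picks a uniform $s$-bit program and runs it for $t$ steps, with default output $0^n$. We get $\mu\ge2^{-s-1}q$, and so $\mathrm{KL}(q\,\|\,\mu)\le s+1$. The first part follows from the chain rule for divergence.

For the second part, let the sampler run its chosen program $m+1$ times independently. The same argument gives
\[
\sum_{i=0}^m\Ex\,\mathrm{KL}\bigl(q\,\|\,\mu(\cdot\mid x_1\cdots x_i)\bigr)\le s+1,
\]
where each conditional distribution is that of the next $n$ bits. Let $\hat q$ be the average of these $m+1$ distributions, and use convexity.
\end{proof}

\section{Robustness of polynomial-time randomness}

We prove the implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ of Theorem~\ref{thm:infinite}. The second is immediate.

\subsection{Dominating an online source}

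\begin{proof}[Proof of $(1)\Rightarrow(2)$]
The first $n$ bits of the source are $g_n(r)$, where $r$ consists of its first $q(n)$ random bits, $q$ is a polynomial, and $g_n$ is computable in polynomial time. Let $n_0=0$, let $n_1\ge\max(2,2/\epsilon)$ be an integer, and let $n_{i+1}=n_i^\beta$ for $i\ge1$. The integer $\beta\ge2$ is chosen below. Put $q_0=0$ and $q_i=q(n_i)$ for $i\ge1$. Put
\[
\theta_i=\prod_{j=1}^i(1-1/n_j)\ge1-\epsilon.
\]

For each $w\in\Sigma^{n_i}$ we define $\mu(w)$, and a circuit $S_w$ of size at most $n_{i+1}$ that samples a distribution $\alpha_w$ on $\Sigma^{q_i}$. We maintain
\begin{equation}\label{eq:invariant}
\mu(w)\,\alpha_w(r)\ge\theta_i2^{-q_i}\qquad\text{whenever }g_{n_i}(r)=w.
\end{equation}
For $i=0$, take $\mu(\lambda)=1$ and the empty circuit.

Given $S_w$, form the following circuit. It draws $r$ from $\alpha_w$ and appends uniform bits to obtain $r'\in\Sigma^{q_{i+1}}$. It outputs the last $n_{i+1}-n_i$ bits of $g_{n_{i+1}}(r')$, followed by $r'$. Apply Lemma~\ref{lem:sampler} to this circuit with error $1/n_{i+1}$, and call the result $P_w$. Set $\mu(wv)=\mu(w)P_w(v)$ for $|v|\le n_{i+1}-n_i$. For $|v|=n_{i+1}-n_i$, let $S_{wv}$ sample the remaining bits from $P_w$ conditioned on $v$.

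This step takes only $n_i$, $n_{i+1}$, $S_w$ and $v$ as input. Its running time is thus bounded by a polynomial in $n_{i+1}$ that does not depend on $\beta$. Choose $\beta$ so that this bound is at most $n_{i+1}^\beta=n_{i+2}$. Then $S_{wv}$ has the required size.

Suppose that $g_{n_{i+1}}(r')=wv$. The prefix $r$ of $r'$ of length $q_i$ satisfies $g_{n_i}(r)=w$, so
\[
\mu(wv)\alpha_{wv}(r')=\mu(w)P_w(vr')\ge\Bigl(1-\frac1{n_{i+1}}\Bigr)\mu(w)\alpha_w(r)2^{q_i-q_{i+1}}\ge\theta_{i+1}2^{-q_{i+1}}.
\]
This proves \eqref{eq:invariant}. Summing over $r$ gives $\mu(w)\ge(1-\epsilon)\nu(w)$ at the lengths $n_i$. Summing over extensions gives it at all lengths. Finally, computing $\mu$ at length $n$ involves only stages with $n_{i+1}\le\max(n_1,n^\beta)$. So $\mu$ is a polynomial-time measure.
\end{proof}

\subsection{The Levin--Schnorr theorem from domination}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
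Fix a polynomial $t$. Run the universal monotone machine on uniform input, and continue its output with zeros as soon as it misses a deadline $t(i)$. This is an online source $\nu$ with $\nu(x)\ge2^{-\Km_t(x)}$. Take $\mu\ge c\,\nu$ as in (3). If $X$ is polynomial-time random, then $2^n\mu(X\restr n)$ is bounded, and so $\Km_t(X\restr n)\ge n-O(1)$.

The other direction needs no assumption. Suppose that a polynomial-time martingale $d$ is unbounded on $X$. We may assume that $d$ is positive and that $d(\lambda)=1$. Round the $i$th conditional probabilities of the measure $2^{-|w|}d(w)$ by Lemma~\ref{lem:round}, with $\eta=(i+1)^{-2}$. This gives a measure $\mu(w)\ge2^{-|w|-1}d(w)$.

Arithmetic coding assigns to strings $w$ nested half-open intervals $I_w$ of length $\mu(w)$. Their endpoints are dyadic rationals of $\poly(|w|)$ bits. Consider a monotone machine that has printed $w$ and read $\pi$. It prints $b$ if the dyadic interval named by $\pi$ lies in $I_{wb}$, and it reads another bit if there is no such $b$. By the bound on the endpoints, it prints its $i$th bit within $\poly(i)$ steps. Each $I_x$ contains a dyadic interval of length at least $\mu(x)/4$. Hence $\Km_t(x)\le|x|-\log d(x)+O(1)$ for some polynomial $t$, and $X$ is not polynomial-time incompressible.
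\end{proof}

\subsection{A random sequence that is compressible}

Call a string $wz$ a \emph{shortcut} if $\ell=|w|$ is a power of two, $|z|\le\ell$, and
\[
K_\ell(z\mid w)\le|z|-3\log\ell.
\]

\begin{lemma}\label{lem:shortcut}
If infinitely many prefixes of $X$ are shortcuts, then $X$ is not polynomial-time incompressible.
\end{lemma}

\begin{proof}
Consider a monotone machine that copies its input, except that it reads one flag bit whenever its output length $\ell$ reaches a power of two. If the flag is $1$, it reads $\log\ell$ bits giving a length, and then a program of that length. It runs the program on $\mathcal U$ for $\ell$ steps, with its output so far as the condition. It prints the result and halts.

This machine prints its $i$th bit within $\poly(i)$ steps. It prints a shortcut $wz$ with $\ell\ge2$ from an input of length at most
\[
\ell+(\log\ell+1)+\log\ell+|z|-3\log\ell=|wz|-\log\ell+1.\qedhere
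\]
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $\Hypc$ fails. Let $d$ be a positive polynomial-time martingale, let $w\in\Sigma^*$, and let $\epsilon\in(0,1)$ be rational. Then some shortcut $w'$ properly extends $w$ and satisfies $d(v)\le(1+\epsilon)^2d(w)$ for all $v$ with $w\prefix v\prefix w'$.
\end{lemma}

\begin{proof}
For $0<\eta\le1$, call $v$ \emph{$\eta$-safe after $u$} if $d(uv')\le(1+\eta)d(u)$ for all $v'\prefix v$. By the Kolmogorov inequality for martingales, at least an $\eta/(1+\eta)\ge\eta/2$ fraction of the strings of each length are $\eta$-safe after $u$. The \emph{greedy} extension, which always takes the least bit on which $d$ does not increase, is one of them.

For $t\ge2$ and $|y|\le t$, we define an extension $w_{y,t}$ of $w$ that encodes $y$. Put $\eta=\epsilon/(2t)$ and $a=\lceil\log(4/\eta)\rceil$. After any string there are at least two $\eta$-safe strings of length $a$, and exhaustive search finds them in time $\poly(t)$. For each bit of $y$ in turn, append the lexicographically first or second of these, according to the bit. Then extend greedily to length $\ell=2^{C\lceil\log t\rceil}$, where $C$ is a large integer constant. Along the way, $d$ never exceeds $(1+\eta)^td(w)\le(1+\epsilon)d(w)$.

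Given $t$ and $|y|$, we can decode $y$ from the beginning of $w_{y,t}$. The decoder and its polynomial running time do not depend on $C$. So for large enough $C$, depending on $d$, $w$ and $\epsilon$, the code fits within length $\ell$, we have $\ell>|w|$, and for all $z$,
\begin{equation}\label{eq:decode}
K_\ell(z\mid w_{y,t})\le K_t(z\mid y)+C\log t.
\end{equation}

Let $R(z,y,1^t)$ accept when $z$ is $\epsilon$-safe after $w_{y,t}$. This algorithm runs in polynomial time and accepts at least an $\epsilon/2$ fraction of the strings of each length. Suppose that every accepted $z$ with $t\ge|z|+|y|+2$ had $K_t(z\mid y)\ge|z|-7C\log t$. Then $R$ would be a conditional certifier. The greedy extensions after $w_{\lambda,t}$ are accepted, so Lemma~\ref{lem:derand} would give $\Der$. By Lemma~\ref{lem:equiv}, $\Hypc$ would hold.

Hence there are $y$, $t$ and an accepted $z$ with $t\ge|z|+|y|+2$ and $K_t(z\mid y)<|z|-7C\log t$. We have $|z|\le t\le\ell$ and $\log\ell\le2C\log t$. So by \eqref{eq:decode}, $w'=w_{y,t}\,z$ is a shortcut. The bound on $d$ holds because $z$ is $\epsilon$-safe after $w_{y,t}$.
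\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$]
Suppose that $\Hypc$ fails. List the positive polynomial-time martingales as $d_1,d_2,\dots$. The list need not be effective. Put $w_0=\lambda$ and $D_0=0$.

At stage $i\ge1$ we have $D_{i-1}(w_{i-1})<1$. Choose a rational $c_i>0$ such that $D_i=D_{i-1}+c_id_i$ satisfies $D_i(w_{i-1})<1$. Apply Lemma~\ref{lem:extend} to $D_i$ with a small enough $\epsilon$. We obtain a shortcut $w_i$ properly extending $w_{i-1}$, such that $D_i(v)<1$ whenever $w_{i-1}\prefix v\prefix w_i$.

Let $X$ be the limit of the $w_i$. Since $c_jd_j\le D_i$ for $j\le i$, every $d_j$ is bounded on $X$. Adding $1$ makes any martingale positive, so $X$ is polynomial-time random. By Lemma~\ref{lem:shortcut}, $X$ is not polynomial-time incompressible. Thus (4) fails.
\end{proof}

\section{Average-case complexity and betting on $\NP$ languages}

Recall the meaning of $\Heur$ \cite{BT06}. For every $\NP$ language and every polynomial-time samplable family of distributions, there is an \emph{errorless heuristic}. Given an instance, the indices of the distribution in unary, and $1^k$, it runs in polynomial time and either answers or gives up. It never answers incorrectly on the support, and it gives up with probability at most $1/k$. We use three known results.

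\begin{itemize}
\item $\Heur$ implies $\Der$ \cite{BFP05}.
\item Suppose that every $\NP$ language can be decided on all but a $1/k$ fraction of $\Sigma^n$ in time $\poly(n,k)$. Then for every $\NP$ relation, a randomized $\poly(n,k)$-time algorithm finds a witness, when there is one, on all but a $1/k$ fraction of $\Sigma^n$ \cite{BCGL92,BT06}.
\item If every $\NP$ language has an errorless heuristic under the uniform distribution, then every $\NP$ language has a randomized errorless heuristic under every samplable distribution \cite{IL90,BT06}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Assume $\Heur$, let $A\in\NP$, and put $\epsilon=1/(3k)$. We may assume that $A_n\ne\emptyset$. Otherwise any predictor will do, so it suffices to clock the construction and replace invalid predictions by $1/2$.

\medskip\noindent
\textbf{Estimating the size.} For $0\le j\le n+2$, let $p_j$ be the probability that a random affine map $\mathbb F_2^n\to\mathbb F_2^j$ vanishes somewhere on $A_n$. With $a_j=|A_n|2^{-j}$, the union bound and the second moment method give $a_j/(1+a_j)\le p_j\le a_j$. The event is an $\NP$ property of the map. So an errorless heuristic and the mean estimator give $p_j$ within $1/20$.

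Let $j$ be the largest index whose estimate is at least $2/5$. The index $0$ qualifies and the index $n+2$ does not. Then $a_j\ge1/3$ and $a_{j+1}<1$. Thus $s=j+1$ satisfies $|A_n|\le2^s\le6|A_n|$.

\medskip\noindent
\textbf{A polynomial factor.} The set $\{\Dec(x,\pi):x\in A_n,\ |\pi|\le N-s-3\}$ has density at most $1/4$ in $\Sigma^N$. Membership in it is an $\NP$ property, given $1^n$ and $1^s$. An errorless heuristic gives a circuit $R$ that accepts at least half of $\Sigma^N$ and accepts no member of this set. Theorem~\ref{thm:core} then gives a dyadic $P$ and an integer $C=\poly(n)$ with $P(x)\ge2^{-s}/C$ for all $x\in A_n$.

\medskip\noindent
\textbf{The factor $1-1/k$.} The distribution $P$ is samplable and has full support. Take an errorless heuristic for $A$ under $P$ that gives up with probability at most $\epsilon/(6C)$. Let $A'$ consist of those $x$ with $P(x)\ge2^{-s}/C$ on which it does not answer ``no''. Then $A'$ is decidable in polynomial time and contains $A_n$, and
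\[
|A'\setminus A_n|\le\epsilon2^s/6\le\epsilon|A_n|.
\]
The number $|A'|2^{-s}\ge1/6$ is the mean under $P$ of $\mathbf 1_{A'}(x)2^{-s}/P(x)\in[0,C]$. So we can compute a rational $a$ with $|A'|\le a\le(1+\epsilon)|A'|$. The function $f=\mathbf 1_{A'}/a$ has sum at most $1$ and satisfies $f\le6CP$. Lemma~\ref{lem:boost} gives a predictor $\mu$ such that, for all $x\in A_n$,
\[
\mu(x)\ge\frac{1-\epsilon}{(1+\epsilon)^2|A_n|}\ge\frac{1-1/k}{|A_n|}.
\]

\medskip\noindent
\textbf{The converse.} Assume that the predictors exist. Apply this with $k=2$ to $A=\{x:K_{t(|x|)}(x)<|x|/2\}$, for any polynomial $t$. Following the less likely bit produces a string of probability at most $2^{-n}$, which lies outside $A$ for large $n$. So the generators of Lemma~\ref{lem:derand} exist.

Now let $L\in\NP$ and $k\ge2$. Take the predictor $\mu$ of length $n+1$ for $A=\{1x:x\in L\}\cup0^*$. Call $x\in\Sigma^n$ \emph{flagged} if $\mu(1x)\ge2^{-n-2}$. Every member of $L_n$ is flagged. Since $\mu(A_{n+1})\ge1-1/k$, the flagged nonmembers form at most a $4/k$ fraction of $\Sigma^n$.

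This holds for every $L\in\NP$, so the second result above gives a heuristic that searches for witnesses. Derandomize it with the generator. Answer ``no'' on unflagged strings, answer ``yes'' when a witness is found, and give up otherwise. This is an errorless heuristic under the uniform distribution. The third result and the generator now give $\Heur$.
\end{proof}

\section{Remarks on polynomial-time dimension}\label{sec:dimension}

An $s$-gale is a function $d:\Sigma^*\to[0,\infty)$ with $2^sd(w)=d(w0)+d(w1)$. The dimension $\cdimp(\F)$ is the infimum of those $s$ for which some polynomial-time $s$-gale is unbounded on every $X\in\F$. For $\cDimp(\F)$, the gale must tend to infinity. The corresponding complexity rate is
\[
\Kpoly(\F)=\inf_{t\in\poly}\ \sup_{X\in\F}\ \liminf_{n\to\infty}\frac{K_{t(n)}(X\restr n)}n,
\]
and $\Kstrpoly$ is defined with $\limsup$. One always has $\Kpoly\le\cdimp$ and $\Kstrpoly\le\cDimp$ \cite{HV06,NPAS24}.

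\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
We may assume that $t(n)\ge n+2$ and that $\epsilon=1/k$ for an integer $k$. Let $P_n$ be the predictor of Theorem~\ref{thm:main}(2) for length $n$ and time $t(n)$. Let $\mu_n$ be the measure that uses the predictions of $P_n$ at the positions $i$ with $n^{1/k}<i\le n$, and predicts $1/2$ elsewhere. Then $\mu_n(x)\ge2^{-n^{1/k}}P_n(x)$ for $x\in\Sigma^n$. So
\[
\mu=\sum_{n\ge1}\frac{\mu_n}{n(n+1)}
\]
satisfies the stated bound. For $|w|=\ell\ge1$, all terms with $n\ge\ell^k$ have $\mu_n(w)=2^{-\ell}$, and their total weight is $\ell^{-k}$. Hence $\mu$ is a polynomial-time measure.

Let $s>\Kpoly(\F)$ with $2^s$ rational, and choose $t$ witnessing this inequality. Take $\mu$ for this $t$ and $\epsilon=1/2$. The $s$-gale $2^{s|w|}\mu(w)$ is unbounded on every $X\in\F$. If instead $s>\Kstrpoly(\F)$, the same construction gives a gale that tends to infinity. The two equalities follow.

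For the last assertion, let $\mu$ be any polynomial-time measure. Let $X$ always follow the less likely bit, so that $\mu(X\restr n)\le2^{-n}$. For some constant $c$, the first $\lfloor n^{1/c}\rfloor$ bits of $X$ can be computed in $n$ steps. A program may compute these bits and store the rest. So there is a polynomial $t$, independent of $\mu$, such that for all large $n$,
\[
K_{t(n)}(X\restr n)\le n-n^{1/c}+O(\log n).
\]
The loss of $\mu$ on $X\restr n$ therefore exceeds $K_{t(n)}(X\restr n)$ by $\Omega(n^{1/c})$.
\end{proof}

In the last argument, the program spends time $\poly(n)$ on bits that the gambler had to predict much earlier. This is why Theorem~\ref{thm:infinite}, which tolerates only a constant loss, places a deadline on each bit.

\begin{thebibliography}{BCGL92}

\bibitem[BCGL92]{BCGL92} S.~Ben-David, B.~Chor, O.~Goldreich and M.~Luby. On the theory of average case complexity. \emph{J. Comput. Syst. Sci.} 44, 1992.

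\bibitem[BFP05]{BFP05} H.~Buhrman, L.~Fortnow and A.~Pavan. Some results on derandomization. \emph{Theory Comput. Syst.} 38, 2005.

\bibitem[BT06]{BT06} A.~Bogdanov and L.~Trevisan. Average-case complexity. \emph{Found. Trends Theor. Comput. Sci.} 2, 2006.

\bibitem[GK22]{GK22} H.~Goldberg and V.~Kabanets. A simpler proof of the worst-case to average-case reduction for polynomial hierarchy via symmetry of information. ECCC, 2022.

\bibitem[GNO26]{GNO26} H.~Goldberg, M.~Nanashima and I.~C. Oliveira. Learning, compression, and meta-complexity. arXiv:2610.16535, 2026.

\bibitem[HILL99]{HILL99} J.~H{\aa}stad, R.~Impagliazzo, L.~A. Levin and M.~Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.} 28, 1999.

\bibitem[Hir18]{Hir18} S.~Hirahara. Non-black-box worst-case to average-case reductions within NP. \emph{FOCS}, 2018.

\bibitem[Hir20]{Hir20} S.~Hirahara. Characterizing average-case complexity of PH by worst-case meta-complexity. \emph{FOCS}, 2020.

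\bibitem[Hir22]{Hir22} S.~Hirahara. Symmetry of information from meta-complexity. \emph{CCC}, 2022.

\bibitem[HN23]{HN23} S.~Hirahara and M.~Nanashima. Learning in Pessiland via inductive inference. \emph{FOCS}, 2023.

\bibitem[HN25]{HN25} S.~Hirahara and M.~Nanashima. Complexity-theoretic universal inductive inference. ECCC TR25-092, 2025.

\bibitem[HV06]{HV06} J.~M. Hitchcock and N.~V. Vinodchandran. Dimension, entropy rates, and compression. \emph{J. Comput. Syst. Sci.} 72, 2006.

\bibitem[IL90]{IL90} R.~Impagliazzo and L.~A. Levin. No better ways to generate hard NP instances than picking uniformly at random. \emph{FOCS}, 1990.

\bibitem[IW97]{IW97} R.~Impagliazzo and A.~Wigderson. P = BPP if E requires exponential circuits: derandomizing the XOR lemma. \emph{STOC}, 1997.

\bibitem[KK25]{KK25} V.~Kabanets and A.~Kolokolova. Kolmogorov's approach to P vs.\ NP: chain rules for time-bounded Kolmogorov complexity. ECCC TR25-089, 2025, revised 2026.

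\bibitem[Knu75]{Knu75} D.~E. Knuth. Estimating the efficiency of backtrack programs. \emph{Math. Comp.} 29, 1975.

\bibitem[Ko91]{Ko91} K.-I Ko. On the complexity of learning minimum time-bounded Turing machines. \emph{SIAM J. Comput.} 20, 1991.

\bibitem[Lev73]{Lev73} L.~A. Levin. On the notion of a random sequence. \emph{Soviet Math. Dokl.} 14, 1973.

\bibitem[Lev86]{Lev86} L.~A. Levin. Average case complete problems. \emph{SIAM J. Comput.} 15, 1986.

\bibitem[MM04]{MM04} W.~Merkle and N.~Mihailovi\'c. On the construction of effectively random sets. \emph{J. Symb. Log.} 69, 2004.

\bibitem[MMP26]{MMP26} N.~Mazor, A.~Morgan and R.~Pass. Language modeling is monotone compression. arXiv:2610.11031, 2026.

\bibitem[NAT26]{NAT26} S.~Nandakumar, Akhil~S and C.~S. Tiwari. Resource bounded Ku\v{c}era--G\'acs theorems. arXiv:2605.21546, 2026.

\bibitem[NPAS24]{NPAS24} S.~Nandakumar, S.~Pulari, Akhil~S and S.~Sarma. One-way functions and polynomial time dimension. arXiv:2411.02392, 2024.

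\bibitem[Sch73]{Sch73} C.~P. Schnorr. Process complexity and effective random tests. \emph{J. Comput. Syst. Sci.} 7, 1973.

\bibitem[SJ89]{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inf. Comput.} 82, 1989.

\bibitem[Sol78]{Sol78} R.~J. Solomonoff. Complexity-based induction systems: comparisons and convergence theorems. \emph{IEEE Trans. Inf. Theory} 24, 1978.

\bibitem[VZ12]{VZ12} S.~Vadhan and C.~J. Zheng. Characterizing pseudoentropy and simplifying pseudorandom generator constructions. \emph{STOC}, 2012.

\bibitem[Yam99]{Yam99} T.~Yamakami. Polynomial time samplable distributions. \emph{J. Complexity} 15, 1999.

\bibitem[ZL70]{ZL70} A.~K. Zvonkin and L.~A. Levin. The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms. \emph{Russian Math. Surveys} 25, 1970.

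\end{thebibliography}

\end{document}
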